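\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\rplus}{\R^{3}_{+}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\vep}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Energy conservation in H\"older spaces: a short proof]{A short proof of energy conservation for H\"older continuous weak solutions of the Navier--Stokes equations with Dirichlet boundary conditions}
\author{Claude}
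\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Berselli, Kaltenbach, and R\r{u}\v{z}i\v{c}ka on energy conservation for H\"older continuous Leray--Hopf solutions in the half-space. It consists of one elementary estimate of the convective term and a mollification in time. The same proof lowers the time exponent from $\beta>\frac{6}{3+2\alpha}$ to $\beta=\frac{2}{1+\alpha}$, removes the extra assumption on the initial datum, and applies to every open subset of $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the energy balance for weak solutions of the unsteady Navier--Stokes equations with no-slip boundary conditions. Given an open set $\Omega\subseteq\R^3$, a time $T\in(0,\infty)$, and a viscosity $\nu>0$, the velocity $\bv$ and the pressure $\pi$ solve
\begin{equation}\label{eq:NSE}
\begin{aligned}
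\partial_t\bv-\nu\Delta\bv+[\nabla\bv]\bv+\nabla\pi&=\mathbf{0}&&\quad\text{in }(0,T)\times\Omega\,,\\
\dive\bv&=0&&\quad\text{in }(0,T)\times\Omega\,,\\
\bv&=\mathbf{0}&&\quad\text{on }(0,T)\times\partial\Omega\,,\\
\bv(0)&=\bv_0&&\quad\text{in }\Omega\,,
\end{aligned}
\end{equation}
where $([\nabla\bu]\bv)_i\coloneqq\sum_{j}v_j\partial_ju_i$. The case of main interest is the half-space $\Omega=\rplus$.

The classical sufficient condition for the energy equality, due to Prodi~\cite{Pro} and Lions~\cite{Lio}, is $\bv\in L^4(0,T;L^4)$. Conditions on $\nabla\bv$ can be found in \cite{BC,BY}. In the absence of boundaries, Cheskidov and Luo~\cite{CL} obtained criteria in Besov spaces, and Berselli~\cite{Ber} gave an elementary treatment of the H\"older class $L^{2/(1+\alpha)}(0,T;\dot C^{0,\alpha})$ on the torus.

For the half-space, Berselli, Kaltenbach, and R\r{u}\v{z}i\v{c}ka \cite[Theorem~1.1]{BKR} proved the energy equality for Leray--Hopf solutions such that
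\begin{equation}\label{eq:BKR}
\bv\in L^\beta(0,T;(C^{0,\alpha}(\rplus))^3)\quad\text{for some }\alpha\in(0,1)\text{ and }\beta>\frac{6}{3+2\alpha}\,,
\end{equation}
provided that $\bv_0$ also lies in a certain Besov space $X_{s,r}$. Their test function is built by convolution and translation in space, so that it is solenoidal and vanishes at the boundary. This smoothing is not self-adjoint, and the resulting error in the time derivative is controlled by maximal regularity for the Stokes system. That step causes both the assumption on $\bv_0$ and the loss with respect to the periodic exponent. A separate paper on bounded domains, which we have not seen, is announced in \cite{BKR}.

Our main result is the following. Here $[\,\cdot\,]_\alpha$ is the H\"older semi-norm on $\Omega$.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^3$ be open, let $\bv_0\in L^2_{0,\sigma}(\Omega)$, and let $\bv$ be a weak solution of \eqref{eq:NSE} in the sense of Definition~\ref{def:weak}. If, for some $\alpha\in(0,1)$,
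\begin{equation}\label{eq:hyp}
\int_0^T[\bv(\tau)]_\alpha^{\frac{2}{1+\alpha}}\,\de\tau<\infty\,,
\end{equation}
then, for every $t\in[0,T]$,
\begin{equation}\label{eq:EE}
\frac12\|\bv(t)\|_2^2+\nu\int_0^t\|\nabla\bv(\tau)\|_2^2\,\de\tau=\frac12\|\bv_0\|_2^2\,.
\end{equation}
\end{theorem}

Since $T<\infty$ and $\frac{6}{3+2\alpha}>\frac{2}{1+\alpha}$, condition \eqref{eq:BKR} implies \eqref{eq:hyp}. Hence we recover the whole of \cite[Theorem~1.1]{BKR}.

\begin{corollary}\label{cor:BKR}
Every Leray--Hopf solution in $\rplus$ with the property \eqref{eq:BKR} satisfies \eqref{eq:EE} for every $t\in[0,T]$. The assumption $\bv_0\in X_{s,r}$ is not needed.
\end{corollary}

The idea is to smooth the test function in time only, which preserves both the divergence constraint and the boundary condition. The H\"older continuity enters at fixed time, through a Lipschitz approximation of $\bv(\tau)$ inside the convective term. This approximation is never used as a test function, so it need not be solenoidal or vanish at the boundary. As a result, no pressure, Stokes theory, or commutator identity is required. In the range \eqref{eq:BKR}, even the Lipschitz approximation can be avoided; see Remark~\ref{rem:shortcut}.

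The tools are known ones. The mollification in time is the classical argument for the Prodi--Lions criterion (\textit{cf}.\ Serrin~\cite{Ser} and Galdi~\cite[Section~4]{Gal}), which we reproduce in full. Splitting the velocity into a Lipschitz part and a remainder was used in $\R^3$ by Chen, Miao, and Zhang~\cite{CMZ} to prove weak-strong uniqueness; see Germain~\cite{Ger} for related trilinear estimates. In place of their Littlewood--Paley decomposition we use McShane's formula~\cite{McS}, which works on any set. The quantity $[\bv]_\alpha\|\bv\|_2^{1+\alpha}\|\nabla\bv\|_2^{1-\alpha}$ already appears in \cite{Ber,BKR} as a bound for the mollified energy flux. The point here is that a bound of this form holds against an \emph{arbitrary} test function.

\medskip
\noindent\textbf{Plan of the paper:} Section~\ref{sec:prelim} fixes the notion of solution. Section~\ref{sec:convective} contains the estimate of the convective term, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}.

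\section{Notation and Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$. Vectors and matrices carry the Euclidean norm. We set
\[
[\bu]_\alpha\coloneqq\sup_{x,y\in\Omega\,:\,x\neq y}\frac{|\bu(x)-\bu(y)|}{|x-y|^\alpha}\,,
\]
computed for the continuous representative of $\bu$, and $[\bu]_\alpha\coloneqq\infty$ if there is none.

The spaces $H\coloneqq L^2_{0,\sigma}(\Omega)$ and $V\coloneqq W^{1,2}_{0,\sigma}(\Omega)$ are the closures of the solenoidal fields of $(C_0^\infty(\Omega))^3$ in the $L^2$- and the $W^{1,2}$-norm, respectively. As usual, $V\subseteq H\subseteq V^*$, and the duality pairing $\langle\cdot,\cdot\rangle$ extends $(\cdot,\cdot)$. For $\bu\in V$ and $\bphi\in(W^{1,2}_0(\Omega))^3$, let
\[
b(\bu,\bphi)\coloneqq\int_\Omega[\nabla\bu]\bu\cdot\bphi\,\de x\,.
\]
This form is linear in $\bphi$. It is jointly continuous, because $W^{1,2}_0(\Omega)\hookrightarrow L^4(\Omega)$ for every open $\Omega\subseteq\R^3$. Integration by parts and density give
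\begin{equation}\label{eq:cancel}
b(\bu,\bu)=0\quad\text{for all }\bu\in V\,.
\end{equation}

\begin{definition}[Weak solution]\label{def:weak}
A \textup{weak solution} of \eqref{eq:NSE} with datum $\bv_0\in H$ is a weakly continuous function $\bv\colon[0,T]\to H$ such that $\bv(0)=\bv_0$, $\bv\in L^\infty(0,T;H)\cap L^2(0,T;V)$, $\frac{\de\bv}{\de t}\in L^{4/3}(0,T;V^*)$, and
\begin{equation}\label{eq:weak}
\int_0^T\Big[\Big\langle\frac{\de\bv}{\de t},\bphi\Big\rangle+\nu(\nabla\bv,\nabla\bphi)+b(\bv,\bphi)\Big]\,\de\tau=0\quad\text{for all }\bphi\in L^4(0,T;V)\,.
\end{equation}
It is a \textup{Leray--Hopf solution} if, in addition, \eqref{eq:EE} holds with ``$\le$'' for all $t\in[0,T]$.
\end{definition}

For $\Omega=\rplus$, these are the Leray--Hopf solutions of \cite[Definition~2.1]{BKR}.

\section{An estimate of the convective term in H\"older spaces}\label{sec:convective}

\begin{lemma}\label{lem:key}
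Let $\alpha\in(0,1)$ and let $\bu\in V$ satisfy $[\bu]_\alpha<\infty$. Then, for every $\bphi\in(W^{1,2}_0(\Omega))^3$,
\begin{equation}\label{eq:key}
|b(\bu,\bphi)|\le2\sqrt3\,[\bu]_\alpha\,\|\bu\|_2\,\|\bphi\|_2^{\alpha}\,\|\nabla\bphi\|_2^{1-\alpha}\,.
\end{equation}
\end{lemma}

\begin{proof}
By density, we may assume that $\mathbf{0}\neq\bphi\in(C_0^\infty(\Omega))^3$. Put $K\coloneqq[\bu]_\alpha$ and, for $\vep>0$, define $\bw\colon\Omega\to\R^3$ by
\[
w_i(x)\coloneqq\inf_{y\in\Omega}\big\{u_i(y)+K\vep^{\alpha-1}|x-y|\big\}\,,\qquad i=1,2,3\,.
\]
The choice $y=x$ gives $w_i\le u_i$. Since $r^\alpha\le\vep^\alpha+\vep^{\alpha-1}r$ for all $r\ge0$, we also have $w_i\ge u_i-K\vep^\alpha$. Being a finite infimum of $K\vep^{\alpha-1}$-Lipschitz functions, $w_i$ is itself $K\vep^{\alpha-1}$-Lipschitz. Thus
\[
\|\bu-\bw\|_\infty\le\sqrt3\,K\vep^\alpha\,,\qquad\|\nabla\bw\|_\infty\le\sqrt3\,K\vep^{\alpha-1}\,.
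\]
The function $(\bu-\bw)\cdot\bphi$ belongs to $W^{1,2}(\Omega)$ and has compact support, so its gradient is orthogonal to the solenoidal field $\bu$. Writing $\nabla\bu=\nabla\bw+\nabla(\bu-\bw)$, we therefore obtain
\[
b(\bu,\bphi)=\int_\Omega[\nabla\bw]\bu\cdot\bphi\,\de x-\int_\Omega[\nabla\bphi]\bu\cdot(\bu-\bw)\,\de x\,,
\]
and hence
\[
|b(\bu,\bphi)|\le\sqrt3\,K\,\|\bu\|_2\,\big(\vep^{\alpha-1}\|\bphi\|_2+\vep^\alpha\|\nabla\bphi\|_2\big)\,.
\]
Taking $\vep=\|\bphi\|_2/\|\nabla\bphi\|_2$ yields \eqref{eq:key}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
The case $t=0$ is trivial, so fix $t\in(0,T]$, and let $M\coloneqq\|\bv\|_{L^\infty(0,T;H)}$. Choose an even function $\eta\in C_0^\infty(-1,1)$ with $\eta\ge0$ and $\int\eta=1$. For $0<h<t$, set $\eta_h\coloneqq\frac1h\eta(\frac{\cdot}{h})$ and
\[
\bv_h(\tau)\coloneqq\int_0^t\eta_h(\tau-s)\,\bv(s)\,\de s\,,\qquad\tau\in[0,t]\,.
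\]
Then $\bv_h\in C^1([0,t];V)$, $\|\bv_h(\tau)\|_2\le M$, and
\begin{equation}\label{eq:conv}
\bv_h\to\bv\quad\text{in }L^2(0,t;V)\quad(h\to0^+)\,.
\end{equation}
Testing \eqref{eq:weak} with $\bv_h$, extended by zero to $(t,T)$, gives
\begin{equation}\label{eq:tested}
\int_0^t\Big\langle\frac{\de\bv}{\de t},\bv_h\Big\rangle\,\de\tau+\nu\int_0^t(\nabla\bv,\nabla\bv_h)\,\de\tau+\int_0^tb(\bv,\bv_h)\,\de\tau=0\,.
\end{equation}
We let $h\to0^+$ in each term.

\medskip
\noindent\textit{1.\ The time derivative:} As a function with values in $V^*$, $\bv$ is absolutely continuous on $[0,t]$. By the product rule, the first term in \eqref{eq:tested} equals
\[
(\bv(t),\bv_h(t))-(\bv_0,\bv_h(0))-\int_0^t\!\!\int_0^t\eta_h'(\tau-s)\,(\bv(\tau),\bv(s))\,\de s\,\de\tau\,.
\]
The double integral vanishes because $\eta_h'$ is odd. Weak continuity and $\int_0^h\eta_h=\frac12$ give
\[
(\bv(t),\bv_h(t))=\int_0^h\eta_h(s)\,(\bv(t),\bv(t-s))\,\de s\to\frac12\|\bv(t)\|_2^2\,,
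\]
and likewise $(\bv_0,\bv_h(0))\to\frac12\|\bv_0\|_2^2$.

\medskip
\noindent\textit{2.\ The viscous term:} By \eqref{eq:conv}, it converges to $\nu\int_0^t\|\nabla\bv\|_2^2\,\de\tau$.

\medskip
\noindent\textit{3.\ The convective term:} By \eqref{eq:cancel}, we have $b(\bv,\bv_h)=b(\bv,\bv_h-\bv)$ a.e.\ in $(0,t)$. We apply Lemma~\ref{lem:key} with $\bphi=\bv_h(\tau)-\bv(\tau)$, whose $L^2$-norm is at most $2M$, and then H\"older's inequality in time:
\begin{align*}
\int_0^t|b(\bv,\bv_h)|\,\de\tau
&\le4\sqrt3\,M^{1+\alpha}\int_0^t[\bv]_\alpha\,\|\nabla(\bv_h-\bv)\|_2^{1-\alpha}\,\de\tau\\
&\le4\sqrt3\,M^{1+\alpha}\bigg(\int_0^t[\bv]_\alpha^{\frac{2}{1+\alpha}}\,\de\tau\bigg)^{\frac{1+\alpha}{2}}\|\bv_h-\bv\|_{L^2(0,t;V)}^{1-\alpha}\,.
\end{align*}
The right-hand side tends to zero by \eqref{eq:hyp} and \eqref{eq:conv}.

\medskip
The limit of \eqref{eq:tested} is therefore \eqref{eq:EE}.
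\end{proof}

\begin{remark}[A shortcut to Corollary~\ref{cor:BKR}]\label{rem:shortcut}
Under \eqref{eq:BKR}, an interpolation inequality can replace Lemma~\ref{lem:key}. Let $x\in\rplus$ and $R>0$. Averaging $|\bu(x)|\le|\bu(y)|+R^\alpha[\bu]_\alpha$ over $y\in B_R(x)\cap\rplus$, which is at least half of the ball, gives $|\bu(x)|\le R^{-3/2}\|\bu\|_2+R^\alpha[\bu]_\alpha$. Optimizing in $R$, we find that
\[
\|\bu\|_\infty\le2\,\|\bu\|_2^{\frac{2\alpha}{3+2\alpha}}\,[\bu]_\alpha^{\frac{3}{3+2\alpha}}\,.
\]
So \eqref{eq:BKR}, even with $\beta=\frac{6}{3+2\alpha}$, implies $\bv\in L^2(0,T;(L^\infty(\rplus))^3)$. After an integration by parts in space, Step~3 then reduces to
\[
\int_0^t|b(\bv,\bv_h-\bv)|\,\de\tau\le M\,\|\bv\|_{L^2(0,t;L^\infty)}\,\|\bv_h-\bv\|_{L^2(0,t;V)}\to0\,.
\]
In particular, the solutions considered in \cite{BKR} lie in Serrin's class $L^2(0,T;L^\infty)$ and, since $\|\bv\|_4^4\le M^2\|\bv\|_\infty^2$, in the Prodi--Lions class. For a similar reduction of Shinbrot's criterion by interpolation, see Beir\~ao da Veiga and Yang~\cite[Section~2]{BY}. The weaker condition \eqref{eq:hyp}, like Serrin's, is invariant under the scaling $\bv\mapsto\lambda\bv(\lambda^2t,\lambda x)$.
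\end{remark}

\begin{remark}[Integrability near the initial time]
The proof does not use the energy inequality. If $\bv$ is a Leray--Hopf solution, it suffices to assume \eqref{eq:hyp} on $(\delta,T)$ for every $\delta\in(0,T)$, as in the periodic result of \cite{Ber}. Indeed, Theorem~\ref{thm:main} gives the energy equality between the times $\delta$ and $t$, while weak continuity and the energy inequality give $\|\bv(\delta)\|_2\to\|\bv_0\|_2$ as $\delta\to0^+$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BY} H. Beir\~ao da Veiga and J. Yang, \emph{On a set of some recent contributions to energy equality for the Navier--Stokes equations}, arXiv:2308.14542 (2023).

\bibitem{Ber} L.~C. Berselli, \emph{Energy conservation for weak solutions of incompressible fluid equations: the H\"older case and connections with Onsager's conjecture}, J. Differential Equations \textbf{368} (2023), 350--375; arXiv:2207.02951.

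\bibitem{BC} L.~C. Berselli and E. Chiodaroli, \emph{On the energy equality for the 3D Navier--Stokes equations}, Nonlinear Anal. \textbf{192} (2020), 111704.

\bibitem{BKR} L.~C. Berselli, A. Kaltenbach, and M. R\r{u}\v{z}i\v{c}ka, \emph{Energy conservation for weak solutions of incompressible Newtonian fluid equations in H\"older spaces with Dirichlet boundary conditions in the half-space}, arXiv:2408.05077 (2024).

\bibitem{CMZ} Q. Chen, C. Miao, and Z. Zhang, \emph{On the uniqueness of weak solutions for the 3D Navier--Stokes equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 2165--2180; arXiv:0808.3180.

\bibitem{CL} A. Cheskidov and X. Luo, \emph{Energy equality for the Navier--Stokes equations in weak-in-time Onsager spaces}, Nonlinearity \textbf{33} (2020), 1388--1403.

\bibitem{Gal} G.~P. Galdi, \emph{An introduction to the Navier--Stokes initial-boundary value problem}, in: Fundamental Directions in Mathematical Fluid Mechanics, Birkh\"auser, Basel, 2000, 1--70.

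\bibitem{Ger} P. Germain, \emph{Multipliers, paramultipliers, and weak-strong uniqueness for the Navier--Stokes equations}, J. Differential Equations \textbf{226} (2006), 373--428.

\bibitem{Lio} J.-L. Lions, \emph{Sur la r\'egularit\'e et l'unicit\'e des solutions turbulentes des \'equations de Navier Stokes}, Rend. Sem. Mat. Univ. Padova \textbf{30} (1960), 16--23.

\bibitem{McS} E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Pro} G. Prodi, \emph{Un teorema di unicit\`a per le equazioni di Navier--Stokes}, Ann. Mat. Pura Appl. (4) \textbf{48} (1959), 173--182.

\bibitem{Ser} J. Serrin, \emph{The initial value problem for the Navier--Stokes equations}, in: Nonlinear Problems, Univ. of Wisconsin Press, Madison, 1963, 69--98.

\end{thebibliography}

\end{document}
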